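# Strong Converse Exponents for Discrete Memoryless Multiple-Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a discrete memoryless multiple-access channel whose $K$ senders operate at rates outside the capacity region. Our goal is the exact exponential rate at which the probability of correct decoding of the best code tends to zero. We give a single-letter formula for this exponent in a neighborhood of the entire capacity region, for every channel with positive transition probabilities and linearly independent rows. This includes almost every channel whose output alphabet is at least as large as the product of its input alphabets. The number of senders is arbitrary, and the optimal input distributions need not be unique.

The formula follows from two bounds, both valid for all channels. The first is a random coding bound. The second is a converse, valid at every block length, that uses an auxiliary degraded version of the output. The bounds meet when this auxiliary output can make the inputs of an optimizing distribution conditionally independent. We construct such an output explicitly. The bounds also meet, at all rates, for channels that factorize over the senders.

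## 1 Introduction

In the multiple-access channel (MAC), several senders with independent messages transmit to one receiver. Its capacity region was found by Ahlswede [1] and Liao [2]. Dueck [3] proved the strong converse for the average error probability, and Ahlswede [4] gave a second proof by his wringing technique.

The strong converse exponent is the rate of exponential decay of the best probability of correct decoding at rates outside the capacity region. For one sender, Arimoto [5] gave a lower bound on it, and Dueck and Körner [6] determined it. With several senders, a new effect appears. A decoder that is rarely correct may be correct mainly on those tuples of codewords that happen to cooperate well. Conditioned on correct decoding, the inputs are then dependent, and a tight converse must price this dependence exactly.

Earlier converses for the MAC do not do so. Wringing [3], [4] makes the inputs approximately independent. Kosut [7] refined it to obtain the correct order of the second-order term, and second-order terms are studied further in [8], [9]. These works concern a fixed error probability. Ajjanagadde and Polyanskiy [10] proposed to improve the converse for the binary adder channel through a conjectured additivity of Rényi entropy. For other networks, exponential strong converses were obtained by Oohama [11] and by Tyagi and Watanabe [12]. Matching exponents are known only for a few problems, such as source coding with a helper [13]; see [14] for a survey. To our knowledge, the exponent has not been determined for any open set of discrete MACs.

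In this work, we determine it near the whole capacity region for all positive channels with linearly independent rows, and at all rates for factorizing channels. For other channels and rates, we give upper and lower bounds, which we do not claim to be equal.

The random coding bound comes from counting the codewords that have a prescribed joint type with the output. Its formula allows dependent inputs and charges for their mutual information.

The converse starts with a change of measure, as in [6], [12]. We then pass the output through an auxiliary channel, chosen anew at each time as a function of its earlier outputs. Adaptive auxiliary channels were introduced by Hekstra and Willems [15] for dependence balance bounds; see also [16]. The resulting bound differs from the random coding bound only by the dependence that remains given the auxiliary output. This term is a version of the intrinsic information of Maurer and Wolf [17]. A concavity argument shows that it suffices to remove this term at one distribution for each choice of input marginals. We do so by writing that distribution as a mixture of product distributions, whose mixing variable can be generated from the channel output.

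Section 2 sets up the notation and the problem, and Section 3 states the results. The random coding bound and the converse are derived in Sections 4 and 5. Section 6 shows when they coincide. Three auxiliary facts are proved in the Appendix.

## 2 Preliminaries

Random variables are written in capitals and their values in lower case. Sequences of length $n$ are in boldface, and $t$ is the time index. Logarithms are natural. The norm $\|\cdot\|$ is the maximum norm for vectors and the maximum absolute row sum for matrices.

The channel $W(y|x)$ has input $x=(x_1,\dots,x_K)\in\mathcal X=\mathcal X_1\times\dots\times\mathcal X_K$ and output $y\in\mathcal Y$. All alphabets are finite, and $|\mathcal X_k|\ge2$. We regard $W$ as a matrix with rows indexed by $x$. We write $X^k=(X_1,\dots,X_k)$, with $X^0$ empty. The conditional total correlation is
$$J(X^k|U)=\sum_{j\le k}H(X_j|U)-H(X^k|U)\ \ge 0 .$$
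It vanishes exactly when $X_1,\dots,X_k$ are independent given $U$. Let $\mathcal Q$ be the set of distributions on $\mathcal X\times\mathcal Y$ that vanish wherever $W$ does.

Sender $k$ has $M_k$ codewords of length $n$, and the messages are independent and uniform. Let $\mathbf x(m)$ be the tuple of codewords for the message tuple $m$. Maximum likelihood decoding is optimal, and it recovers all messages with probability
$$P_c=\frac{S}{\prod_kM_k},\qquad S=\sum_{\mathbf y}\max_m W^n(\mathbf y|\mathbf x(m)).\tag{1}$$
For $R\in[0,\infty)^K$, let $P_c^*(n,R)$ be the largest $P_c$ among codes with $M_k=\lceil e^{nR_k}\rceil$. The *strong converse exponent* is $\lim_n-\frac1n\log P_c^*(n,R)$, when the limit exists.

We use weight vectors $s\in[0,1]^K$. Whenever $s$ is given, **the senders are relabeled so that $s_1\le\dots\le s_K$**. We put $s_0=0$, $s_{K+1}=1$ and
$$\lambda_k=s_{k+1}-s_k,\qquad k=0,\dots,K.$$
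These numbers are nonnegative and sum to one, and $\sum_{k\ge j}\lambda_k=1-s_j$.

The capacity region $\mathcal C$ is the convex hull of the union, over independent inputs, of the polymatroids
$$\Big\{R\ge0:\ \sum_{k\in A}R_k\le I(X_A;Y|X_{A^c})\ \text{ for all }A\subseteq\{1,\dots,K\}\Big\}.$$
Its support function is therefore
$$\sigma(s)=\max_{R\in\mathcal C}\langle s,R\rangle=\max_{p_1,\dots,p_K}\sum_ks_kI(X_k;Y|X^{k-1}),\tag{2}$$
where $(X,Y)$ has distribution $\prod_kp_k(x_k)\,W(y|x)$.

## 3 Main Results

We first state the two general bounds, and then the cases in which they coincide.

### 3.1 The random coding bound

For $(X,Y)\sim Q\in\mathcal Q$, define
$$F_s(Q)=\sum_{k=1}^K\Big[s_kI(X_k;Y|X^{k-1})-(1-s_k)I(X_k;X^{k-1})\Big]-D(Q_{Y|X}\|W|Q_X).\tag{3}$$
The chain rule gives two equivalent forms:
$$F_s(Q)=H(Y)+\mathbb E\log W(Y|X)-\sum_{k=1}^K(1-s_k)I(X_k;X^{k-1},Y),\tag{4}$$
$$F_s(Q)=\mathbb E\log W(Y|X)+\sum_{k=0}^K\lambda_k\Big[H(X^k,Y)-\sum_{j\le k}H(X_j)\Big].\tag{5}$$
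By (5), $F_s(Q)$ does not depend on how ties among the $s_k$ are broken, and it is continuous in $(s,Q)$. Let
$$\Phi(s)=\max_{Q\in\mathcal Q}F_s(Q),\qquad E(R)=\max_{s\in[0,1]^K}\big[\langle s,R\rangle-\Phi(s)\big].\tag{6}$$
The function $\Phi$ is continuous. By (2) and (3), $\Phi(0)=0$ and $\Phi\ge\sigma$.

**Theorem 1.** *For every channel and every $R$,*
$$\limsup_{n\to\infty}-\frac1n\log P_c^*(n,R)\le E(R).$$

### 3.2 A converse based on an auxiliary output

Let $T(u|y)$ be a channel from $\mathcal Y$ to a finite set, and let $(X,Y,U)\sim Q(x,y)T(u|y)$. Define
$$G_s(Q,T)=F_s(Q)+\sum_{k=0}^K\lambda_kJ(X^k|U),\qquad\Psi(s)=\sup_{Q\in\mathcal Q}\inf_TG_s(Q,T).\tag{7}$$
Clearly $\Psi\ge\Phi$.

**Theorem 2.** *For every channel, every $n$ and every $s\in[0,1]^K$, every code satisfies*
$$P_c\le e^{n\Psi(s)}\prod_kM_k^{-s_k}.$$

### 3.3 The exact exponent

Suppose that $W$ has positive entries and linearly independent rows. Choose a matrix $B$ with $WB=I$, and put
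$$\beta=\|B\|,\qquad\omega=\log\frac{\max W}{\min W},\qquad\tau=\min\Big\{\frac14,\ \frac{(8K\beta)^{-K}}{4\omega|\mathcal X|}\Big\}.$$
Note that $\beta\ge1$ and $\omega>0$. The following theorem is our main result.

**Theorem 3.** *Let $W$ have positive entries and linearly independent rows.*

*(a) $\Psi(s)=\Phi(s)$ for all $s\in[0,\tau]^K$.*

*(b) There is a $\delta>0$ such that, for every $R$ with $\min_{R'\in\mathcal C}\|R-R'\|\le\delta$,*
$$P_c^*(n,R)\le e^{-nE(R)}\ \text{ for all }n,\qquad\lim_{n\to\infty}-\frac1n\log P_c^*(n,R)=E(R).\tag{8}$$

*(c) $E(R)>0$ if and only if $R\notin\mathcal C$.*

We say that $W$ *factorizes* if $W(y|x)=\prod_kf_k(x_k,y)$ for some nonnegative functions $f_k$.

**Theorem 4.** *If $W$ factorizes, then (8) holds for every $R$.*

We add four comments.

**1.** For $K=1$, formula (6) is the single-user exponent of [5], [6]. For $K\ge2$, the terms $I(X_k;X^{k-1})$ in (3) are the price of dependence between the inputs.

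**2.** The function $\Phi$ has a Gallager-type form (Appendix A.3). For two senders, with $w_k=1-s_k$ and $w_1\ge w_2>0$,
$$\Phi(s)=\max_{b_1,b_2}\ \log\sum_y\Big[\sum_{x_1}b_1(x_1)\Big(\sum_{x_2}b_2(x_2)W(y|x_1,x_2)^{1/w_2}\Big)^{w_2/w_1}\Big]^{w_1},\tag{9}$$
where $b_1$ and $b_2$ range over the input distributions.

**3.** If $|\mathcal Y|\ge|\mathcal X|$, the channels covered by Theorem 3 form an open set of full measure. The same $\delta$ serves for all faces, edges and corners of $\mathcal C$.

**4.** Theorem 4 allows zero entries and dependent rows. It covers, for example, any two-user channel whose output determines one of the inputs, and the collision channel in which a successful packet identifies its sender.

## 4 Derivation of the Random Coding Bound

This section proves Theorem 1. Let $S_n(M)$ be the largest value of $S$ in (1) for codebook sizes $M=(M_1,\dots,M_K)$. Define
$$g(R)=\liminf_{n\to\infty}\frac1n\log S_n\big(\lceil e^{nR_1}\rceil,\dots,\lceil e^{nR_K}\rceil\big).$$
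We must show that $\sum_kR_k-g(R)\le E(R)$.

### 4.1 Properties of $g$

We have $1\le S_n(M)\le|\mathcal Y|^n$, together with the following three facts.

- $S_n(M)$ is nondecreasing in each $M_k$.
- If $M'\le M$, then $S_n(M')\ge S_n(M)\prod_k(M_k'/M_k)$. To see this, keep a uniformly random set of $M_k'$ messages of each sender. For each $\mathbf y$, the maximizing tuple survives with probability $\prod_k(M_k'/M_k)$.
- $S_{n+n'}(M_1M_1',\dots,M_KM_K')\ge S_n(M)S_{n'}(M')$, by concatenation.

The first two facts give
$$0\le g(R)-g(R')\le\sum_k(R_k-R_k')\qquad\text{for }R'\le R.\tag{10}$$
They also show that changing the sizes by bounded factors does not affect $g$. The third fact then implies that $g$ is concave.

### 4.2 Covering an output type class

Fix $Q\in\mathcal Q$ and an order of the senders, and let $R_k^Q=I(X_k;X^{k-1},Y)$. We claim that
$$g(R^Q)\ge H(Y)+\mathbb E\log W(Y|X).\tag{11}$$

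Take $n$-types $Q_n\in\mathcal Q$ converging to $Q$, and fix $\epsilon>0$. Draw $\lceil e^{n(R_k^Q+\epsilon)}\rceil$ codewords for sender $k$, independently and uniformly from the type class of the $k$-th marginal of $Q_n$. Fix $\mathbf y$ in the type class of the output marginal.

Suppose that we have found codewords of senders $1,\dots,k-1$ whose joint type with $\mathbf y$ is the corresponding marginal of $Q_n$. Count the codewords of sender $k$ that extend this tuple with the correct joint type. Given the first $k-1$ codebooks, this type class enumerator is binomial with success probability $e^{-nR_k^Q+o(n)}$. Its mean exceeds $e^{n\epsilon/2}$ for large $n$, so it is zero with probability at most $\exp(-e^{n\epsilon/2})$. This is the usual covering estimate; see [18] and, for enumerators, [19].

Hence, for large $n$ and with probability at least $1/2$, some tuple of codewords has joint type $Q_n$ with $\mathbf y$. For that tuple, $W^n(\mathbf y|\mathbf x)=\exp(n\mathbb E_{Q_n}\log W)$. Summing over $\mathbf y$, the ensemble average of $S$ is at least
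$$\exp\{n[H(Y)+\mathbb E\log W(Y|X)]-o(n)\}.$$
Letting $\epsilon\to0$ and using (10) proves (11).

### 4.3 Arbitrary rates

Let all coordinates of $R$ be positive. The concave function $g$ has a supergradient $w$ at $R$, and $w\in[0,1]^K$ by (10). Put $s_k=1-w_k$, order the senders accordingly, and let $Q$ maximize $F_s$. By (11) and (4),
$$g(R)\ge g(R^Q)+\langle w,R-R^Q\rangle\ge\Phi(s)+\langle w,R\rangle.$$
Thus $\sum_kR_k-g(R)\le\langle s,R\rangle-\Phi(s)\le E(R)$. Both $g$ and $E$ are continuous, so the bound extends to all $R\ge0$. ∎

## 5 Derivation of the Converse Bound

This section proves Theorem 2. We begin with another expression for $G_s$. For any Markov chain $X-Y-U$,
$$\begin{aligned}H(X^k,Y)-\sum_{j\le k}H(X_j)+J(X^k|U)&=H(Y|X^k)+I(X^k;U)-\sum_{j\le k}I(X_j;U)\\&=H(Y|X^k,U)+I(Y;U)-\sum_{j\le k}I(X_j;U).\end{aligned}$$
The second step uses $I(X^k;U)+I(Y;U|X^k)=I(X^k,Y;U)=I(Y;U)$. Together with (5), this gives
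$$G_s(Q,T)=\mathbb E\log W(Y|X)+\sum_{k=0}^K\lambda_k\Big[H(Y|X^k,U)+I(Y;U)-\sum_{j\le k}I(X_j;U)\Big].\tag{12}$$

### 5.1 Changing the measure

Fix a code. Let $\mathbf Y$ have distribution $S^{-1}\max_mW^n(\mathbf y|\mathbf x(m))$, and let $\mathbf X=(\mathbf X_1,\dots,\mathbf X_K)$ be the tuple of codewords chosen by the maximum likelihood decoder from $\mathbf Y$. Then
$$\log S=H(\mathbf Y)+\mathbb E\log W^n(\mathbf Y|\mathbf X).$$
Also, $\log M_k\ge H(\mathbf X_k)\ge I(\mathbf X_k;\mathbf X^{k-1},\mathbf Y)$. Therefore
$$\log S-\sum_k(1-s_k)\log M_k\le F_s^{(n)},\tag{13}$$
where $F_s^{(n)}$ denotes (4) evaluated for the channel $W^n$ and the pair $(\mathbf X,\mathbf Y)$.

### 5.2 Reduction to a single letter

Fix $\epsilon>0$. We generate $\mathbf U=(U_1,\dots,U_n)$ sequentially. Suppose that $U_{<t}=(U_1,\dots,U_{t-1})$ has been defined. For each of its finitely many possible values $v$, let $Q_{t,v}\in\mathcal Q$ be the conditional distribution of $(X_{1t},\dots,X_{Kt},Y_t)$ given $U_{<t}=v$. By (7), there is a channel $T_{t,v}$ with
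$$G_s(Q_{t,v},T_{t,v})\le\Psi(s)+\epsilon.$$
When $U_{<t}=v$, draw $U_t$ from $T_{t,v}(\cdot|Y_t)$, using fresh randomness.

By construction, $\mathbf X-\mathbf Y-\mathbf U$ is a Markov chain. Since $J\ge0$, the quantity $F_s^{(n)}$ is at most the right side of (12) evaluated for $W^n$ and $(\mathbf X,\mathbf Y,\mathbf U)$. Writing $X_t^k=(X_{1t},\dots,X_{kt})$, its terms satisfy
$$\begin{aligned}H(\mathbf Y|\mathbf X^k,\mathbf U)&\le\sum_tH(Y_t|X_t^k,U_t,U_{<t}),\\I(\mathbf Y;\mathbf U)&=\sum_tI(Y_t;U_t|U_{<t}),\\I(\mathbf X_j;\mathbf U)&\ge\sum_tI(X_{jt};U_t|U_{<t}).\end{aligned}$$
The equality holds because $U_t$ depends on $\mathbf Y$ only through $Y_t$, given $U_{<t}$. The term $\mathbb E\log W^n$ is also a sum over $t$. Applying (12) conditionally on $U_{<t}=v$, we obtain
$$F_s^{(n)}\le\sum_t\sum_v\Pr(U_{<t}=v)\,G_s(Q_{t,v},T_{t,v})\le n\Psi(s)+n\epsilon.$$
Let $\epsilon\to0$ and combine this with (13) and (1). ∎

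## 6 Derivation of the Exact Exponent

This section proves Theorems 3 and 4. For input marginals $p=(p_1,\dots,p_K)$, let $\mathcal Q(p)$ be the polytope of distributions in $\mathcal Q$ with these marginals. Every member of $\mathcal Q(p)$ vanishes outside
$$A_p=\Big\{(x,y):\ \prod_kp_k(x_k)\,W(y|x)>0\Big\}.$$
We say that $T$ *separates* $Q$ if $X_1,\dots,X_K$ are independent given $U$ under $Q(x,y)T(u|y)$.

### 6.1 Reduction to one distribution for each choice of marginals

**Lemma 1.** *Let $s_K<1$, and let $Q^*$ maximize $F_s$ on $\mathcal Q(p)$. Then $Q^*$ is positive on $A_p$. If $T$ separates $Q^*$, then*
$$G_s(Q,T)\le F_s(Q^*)\qquad\text{for all }Q\in\mathcal Q(p).$$

*Proof.* On $\mathcal Q(p)$, the entropies $H(X_j)$ are constant, so every term of (5) is concave. Move from $Q^*$ toward $\prod_kp_k\cdot W$, which lies in $\mathcal Q(p)$ and is positive on $A_p$. If $Q^*$ vanished somewhere on $A_p$, the term $\lambda_KH(X,Y)$ would have directional derivative $+\infty$, because $\lambda_K=1-s_K>0$. By concavity, no other term has derivative $-\infty$. This contradicts maximality, so $Q^*$ is positive on $A_p$.

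In particular, $Q^*$ lies in the relative interior of $\mathcal Q(p)$. A marginal probability of $Q^*T$ vanishes only if it vanishes for $QT$ for all $Q\in\mathcal Q(p)$. Hence $F_s$ and $G_s(\cdot,T)$ are differentiable at $Q^*$ along $\mathcal Q(p)$.

The derivative of $F_s$ at $Q^*$ is zero. The difference $G_s(\cdot,T)-F_s$ is nonnegative and vanishes at $Q^*$, so its derivative there is zero too. Thus $Q^*$ is a stationary point of $G_s(\cdot,T)$.

Finally, (12) shows that $G_s(\cdot,T)$ is concave on $\mathcal Q(p)$. Indeed, $H(Y|X^k,U)$ is concave, $I(Y;U)$ is concave for fixed $T$, and $-I(X_j;U)=H(X_j|U)-H(p_j)$ is concave. So $Q^*$ maximizes $G_s(\cdot,T)$, and the maximum is $G_s(Q^*,T)=F_s(Q^*)$. ∎

### 6.2 The form of the maximizer

The marginals of the distributions $Q_{t,v}$ are arbitrary, and may give very small mass to some letters. We therefore need an estimate that is multiplicative and uniform in $p$.

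**Lemma 2.** *Let $W$ be positive, let $s_K\le1/4$, and let $Q^*$ maximize $F_s$ on $\mathcal Q(p)$. There are positive functions $a_k$ on the supports of the $p_k$ such that, on $A_p$,*
$$Q^*(x,y)=\prod_ka_k(x_k)\;W(y|x)\,e^{\theta(x,y)},\qquad|\theta(x,y)|\le2\omega s_K.$$

*Proof.* By Lemma 1, $Q^*$ is positive on $A_p$. Lagrange multipliers applied to (5) give functions $c_j$ such that, on $A_p$,
$$\log W(y|x)-\sum_{k=0}^K\lambda_k\log Q^*(x^k,y)=\sum_jc_j(x_j).$$
Let $b_j$ be the probability distribution on the support of $p_j$ that is proportional to $\exp\{-c_j/(1-s_j)\}$. Define
$$r_k(x^k,y)=\frac{Q^*(x^k,y)}{\prod_{j\le k}b_j(x_j)}.$$
Since $\sum_{k\ge j}\lambda_k=1-s_j$, there is a constant $\kappa>0$ with
$$\sum_{k=0}^K\lambda_k\log r_k(x^k,y)=\log\big(\kappa W(y|x)\big).\tag{14}$$

We have $r_{k-1}(x^{k-1},y)=\sum_{x_k}b_k(x_k)r_k(x^k,y)$. Hence every value of every $r_k$ lies between $\min r_K$ and $\max r_K$. Put $\Delta=\log(\max r_K/\min r_K)$ and $\theta=\log r_K-\log(\kappa W)$. By (14),
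$$|\theta|=\Big|\sum_{k<K}\lambda_k(\log r_K-\log r_k)\Big|\le s_K\Delta.$$
It follows that $\Delta\le\omega+2s_K\Delta$, and so $\Delta\le2\omega$. Since $Q^*=\kappa\prod_kb_k\cdot We^\theta$, the lemma follows. ∎

### 6.3 Constructing the auxiliary output

**Lemma 3.** *Let $WB=I$, $\beta=\|B\|$, $\eta=1/(8K\beta)$ and $\epsilon=\eta^K/|\mathcal X|$. Let $Q$ be a distribution supported on $\mathcal X'\times\mathcal Y$, where $\mathcal X'=\prod_k\mathcal X_k'$ with $\mathcal X_k'\subseteq\mathcal X_k$. Suppose that, on this set,*
$$Q(x,y)=\prod_ka_k(x_k)\,V(x,y),\qquad|V(x,y)-W(y|x)|\le\epsilon W(y|x).$$
*Then some $T$ separates $Q$.*

*Proof.* Let $W'$ consist of the rows of $W$ indexed by $\mathcal X'$, and let $B'$ consist of the corresponding columns of $B$. Then $W'B'=I$ and $\|VB'-I\|\le\epsilon\beta\le1/2$. So $\tilde B=B'(VB')^{-1}$ satisfies
$$V\tilde B=I,\qquad\|\tilde B\|\le2\beta.$$
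Put $h(x)=\sum_yV(x,y)=1+\gamma(x)$. Then $\|\gamma\|\le\epsilon\le1/(4\beta)$.

We first write $h$ as a mixture of product functions close to $1$. Let $u=(u_1,\dots,u_K)$ range over all tuples of functions $u_k:\mathcal X_k'\to\{-1,1\}$. There are $2^N$ such tuples, where $N=\sum_k|\mathcal X_k'|$. Define
$$\phi_u(x)=\prod_k\big(1+\eta u_k(x_k)\big),\qquad\pi(u)=2^{-N}\Big[1+\eta^{-K}\sum_{x\in\mathcal X'}\gamma(x)\prod_ku_k(x_k)\Big].$$
The choice of $\epsilon$ gives $\pi(u)\ge0$, and $\sum_u\pi(u)=1$. For independent uniform signs,
$$\mathbb E\big[u_k(x_k)\big(1+\eta u_k(x_k')\big)\big]=\eta\,\mathbf 1\{x_k=x_k'\}.$$
Consequently,
$$\sum_u\pi(u)\phi_u=1+\gamma=h.\tag{15}$$
Moreover, $\|\phi_u-1\|\le(1+\eta)^K-1\le2K\eta=1/(4\beta)$, and hence $\|\phi_u-h\|\le1/(2\beta)$.

We now generate $u$ from $y$. Set
$$T(u|y)=\pi(u)\Big[1+\big(\tilde B(\phi_u-h)\big)(y)\Big].$$
This is nonnegative because $\|\tilde B(\phi_u-h)\|\le1$. It sums to one over $u$ by (15). Finally,
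$$\sum_yV(x,y)T(u|y)=\pi(u)\big[h(x)+\phi_u(x)-h(x)\big]=\pi(u)\phi_u(x).$$
The joint distribution of $(X,U)$ is therefore
$$\pi(u)\prod_ka_k(x_k)\big(1+\eta u_k(x_k)\big),$$
which is a product in $x$ for each $u$. ∎

### 6.4 Proof of Theorem 3

*Part (a).* Let $s\in[0,\tau]^K$ and $Q\in\mathcal Q$. Let $p$ be the input marginals of $Q$, and let $Q^*$ maximize $F_s$ on $\mathcal Q(p)$. With $\epsilon$ as in Lemma 3, the definition of $\tau$ gives $2\omega s_K\le\epsilon/2$. So the function $\theta$ of Lemma 2 satisfies $|e^\theta-1|\le\epsilon$.

By Lemma 3, some $T$ separates $Q^*$. By Lemma 1,
$$G_s(Q,T)\le F_s(Q^*)\le\Phi(s).$$
Since $Q$ was arbitrary, $\Psi(s)\le\Phi(s)$.

*Part (b).* Appendix A.1 shows that $\Phi(s)>\sigma(s)$ for every $s\ne0$. By compactness,
$$\delta=\frac1K\min\Big\{\Phi(s)-\sigma(s):\ s\in[0,1]^K,\ \max_ks_k\ge\tau\Big\}>0.$$
Let $R$ be within $\delta$ of $\mathcal C$. If $\max_ks_k\ge\tau$, then
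$$\langle s,R\rangle-\Phi(s)\le\sigma(s)+K\delta-\Phi(s)\le0.$$
The value at $s=0$ is $0$, so the maximum defining $E(R)$ is attained in $[0,\tau]^K$. Theorem 2 and part (a), applied at a maximizer, give $P_c^*(n,R)\le e^{-nE(R)}$. Theorem 1 gives the matching asymptotic bound.

*Part (c).* This is proved in Appendix A.2. ∎

### 6.5 Proof of Theorem 4

Let $W(y|x)=\prod_kf_k(x_k,y)$ and $Q\in\mathcal Q$, and take $U=Y$. By (12),
$$G_s(Q,T)=\sum_j\mathbb E\log f_j(X_j,Y)+H(Y)-\sum_j(1-s_j)I(X_j;Y).$$
This depends only on the distributions of the pairs $(X_j,Y)$. These are unchanged if $Q$ is replaced by
$$Q'(x,y)=Q(y)\prod_kQ(x_k|y).$$
The distribution $Q'$ belongs to $\mathcal Q$ because $W$ factorizes, and $U=Y$ separates it. Hence $G_s(Q,T)=G_s(Q',T)=F_s(Q')\le\Phi(s)$. Thus $\Psi=\Phi$ on all of $[0,1]^K$, and Theorems 1 and 2 give (8). ∎

## Appendix

### A.1 Proof that $\Phi(s)>\sigma(s)$ for $s\ne0$

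Here $W$ is positive and its rows are distinct. We have $\sigma(s)>0$, as is seen by making $X_K$ uniform and the other inputs constant. Let $p$ attain (2), and put $Q=\prod_kp_k\cdot W$, so that $F_s(Q)=\sigma(s)$.

Let $m$ be the largest index for which $p_m$ is not a point mass. Such an index exists and satisfies $s_m>0$, since otherwise every term of (2) would vanish.

Suppose that $\Phi(s)=\sigma(s)$. Then $Q$ maximizes $F_s$, and it is stationary under changes of $Q_{Y|X}$ with $Q_X$ fixed. By (5), for each $x$ in the support of $Q_X$, the expression
$$\log W(y|x)-\sum_{k=0}^K\lambda_k\log Q(y|x^k)$$
does not depend on $y$. For $k\ge m$, we have $Q(y|x^k)=W(y|x)$. The expression therefore equals
$$s_m\log W(y|x)-\sum_{k<m}\lambda_k\log Q(y|x^k).$$
Take $x$ and $x'$ in the support that differ only in coordinate $m$, and subtract. The ratio $W(y|x)/W(y|x')$ does not depend on $y$, so the two rows are equal. This is a contradiction. ∎

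### A.2 The set on which $E(R)$ is positive

If $R\in\mathcal C$, then $\langle s,R\rangle\le\sigma(s)\le\Phi(s)$ for all $s$, and so $E(R)=0$.

Now let $R\notin\mathcal C$. The region $\mathcal C$ is compact, convex, and closed under decreasing coordinates within the nonnegative orthant. So there is an $s\in[0,1]^K$ with $\langle s,R\rangle>\sigma(s)$. For $0<\rho<1$, let $Q_\rho$ maximize $F_{\rho s}$. Since $F_{\rho s}(Q_\rho)\ge0$, equation (3) gives, under $Q_\rho$,
$$D(Q_{Y|X}\|W|Q_X)+(1-\rho)\sum_kI(X_k;X^{k-1})\le\rho\log|\mathcal Y|.$$
Every limit point of $Q_\rho$ as $\rho\to0$ thus has the form $\prod_kp_k\cdot W$. Also, by (3),
$$\Phi(\rho s)\le\rho\sum_ks_kI_{Q_\rho}(X_k;Y|X^{k-1}).$$
Hence $\Phi(\rho s)\le\rho\sigma(s)+o(\rho)$, and $\langle\rho s,R\rangle-\Phi(\rho s)>0$ for small $\rho$. ∎

### A.3 The Gallager-type form

Insert $-H(X_k)=\max_{b_k}\mathbb E\log b_k(X_k)$ into (4). For two senders, this gives
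$$F_s(Q)=\max_{b_1,b_2}\mathbb E\log\big[W(Y|X)\,b_1(X_1)^{w_1}b_2(X_2)^{w_2}\big]+H(Y)+w_1H(X_1|Y)+w_2H(X_2|X_1,Y).$$
Now maximize over $Q_{X_2|X_1Y}$, then over $Q_{X_1|Y}$, and then over $Q_Y$. At each step, use
$$\max_q\big\{\mathbb E_q\psi+wH(q)\big\}=w\log\sum e^{\psi/w}.$$
The result is (9). ∎
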